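\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[The test problems for hereditary classes]{The Kaplansky Test Problems for Hereditary Classes of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle the Kaplansky test problems, in ZFC, for every class of abelian groups closed under subgroups and direct sums: either problem has an affirmative answer if and only if the class consists of direct sums of cyclic groups. Indeed, if $X$ is not a direct sum of cyclic groups, then some direct sum of copies of $X$ has a subgroup $M$ with $M\cong M^3$ and $M\not\cong M^2$. It follows that the test problems for Whitehead groups are equivalent to Whitehead's problem. Our construction also refutes them for $\kappa$-separable groups of cardinality $\kappa$ whenever there is a non-free $\kappa$-free group of that cardinality, and for $\aleph_1$-separable $p$-groups of cardinality $\aleph_1$.
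\end{abstract}
\maketitle

\section*{Introduction}

All groups in this paper are abelian. Kaplansky \cite{K} proposed that a structure theorem for a class of groups be judged by whether it answers two questions about members $G$ and $H$ of the class:

\begin{quote}
(I) Must $G\cong H$ if each is isomorphic to a direct summand of the other?

(II) Must $G\cong H$ if $G\oplus G\cong H\oplus H$?
\end{quote}

Both answers are affirmative for direct sums of cyclic groups, which we call \emph{$\Sigma$-cyclic}, and for countable $p$-groups. Negative answers have been found one class at a time: for instance, for countable torsion-free groups \cite{C1,C2}, for separable $p$-groups \cite{Cr,C3}, and for $\aleph_n$-free groups \cite{GHS}. They often take the following strong form. A group $M$ has the \emph{Corner pathology of period $r$} if, for all positive integers $m$ and $k$,
\[
M^m\cong M^k\quad\Longleftrightarrow\quad m\equiv k \pmod r .
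\]
When $r=2$, the groups $M$ and $M^2$ refute both (I) and (II). Eklof and Shelah \cite{ES}, continuing work of Thom\'e \cite{Th}, found this pathology in ZFC among the $\aleph_1$-separable torsion-free groups of cardinality $\aleph_1$, although these groups are very close to being free.

One may ask whether some class still closer to the free groups, or to the $\Sigma$-cyclic groups, passes the tests. We show that a single group which is not $\Sigma$-cyclic always generates the pathology.

\begin{theorem}\label{dich}
Let $\mathcal C$ be a class of groups closed under isomorphism, subgroups and direct sums. The following are equivalent:
\begin{enumerate}
\item problem \textup{(I)} has an affirmative answer for $\mathcal C$;
\item problem \textup{(II)} has an affirmative answer for $\mathcal C$;
\item every group in $\mathcal C$ is $\Sigma$-cyclic.
\end{enumerate}
If they fail, then $\mathcal C$ contains groups with the Corner pathology of every period.
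\end{theorem}

Both closure hypotheses are needed, as the divisible groups and the countable $p$-groups show. The theorem comes from a realization theorem which also controls the size and structure of the examples. For uncountable $\lambda$, call a group \emph{$\lambda$-separable} if every subset of cardinality $<\lambda$ lies in a $\Sigma$-cyclic direct summand of cardinality $<\lambda$. We write $X^{(\lambda)}$ for the direct sum of $\lambda$ copies of $X$, and $\End(M)$ always means the endomorphism ring of $M$ as a group.

\begin{theorem}\label{main}
Let $X$ be a group which is not $\Sigma$-cyclic, and let $\kappa$ be the least cardinality of a subgroup of $X$ which is not $\Sigma$-cyclic. Let $A\neq0$ be a countable ring with free additive group. Then there is an $A$-module $M$, of infinite cardinality $\lambda$, such that:
\begin{enumerate}
\item[(a)] the group $M$ embeds in $X^{(\lambda)}$;
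\item[(b)] $M$ is $\lambda$-separable if $\lambda$ is uncountable;
\item[(c)] for every countable subring $S$ of $\End(M)$ containing the multiplications by elements of $A$, there are a field $K$ and a ring homomorphism $S\to K\otimes A$ which takes multiplication by $a$ to $1\otimes a$.
\end{enumerate}
Here $\lambda=\kappa$ if $X$ is torsion-free or $\kappa>\aleph_\omega$, and $\lambda\le\max(\kappa^+,\aleph_2)$ in all cases. For each $r\geq1$ the ring $A$ can be chosen so that $M$ has the Corner pathology of period $r$.
\end{theorem}

Recall that a group is \emph{$\kappa$-free} if its subgroups of cardinality $<\kappa$ are free, and that $X$ is a \emph{Whitehead group} if $\Ext(X,\Z)=0$.

\begin{corollary}\label{sep}
Let $\kappa$ be uncountable. Either test problem has an affirmative answer for the torsion-free $\kappa$-separable groups of cardinality $\kappa$ if and only if every $\kappa$-free group of cardinality $\kappa$ is free.
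\end{corollary}

\begin{corollary}\label{wh}
Let $\mu$ be an infinite cardinal. Either test problem has an affirmative answer for the Whitehead groups of cardinality at most $\mu$ if and only if all these groups are free.
\end{corollary}

The case $\kappa=\aleph_1$ of Corollary \ref{sep} is the negative solution of \cite{ES}. By the existence theorems of Magidor and Shelah \cite{MS}, the answers are negative in ZFC for every regular uncountable $\kappa<\aleph_{\omega^2}$. Under Martin's Axiom and $\neg$CH the groups of \cite{ES} are Whitehead groups. Corollary \ref{wh} says that there is no model of set theory in which non-free Whitehead groups exist and the Whitehead groups pass either test.

For $p$-groups, the setting of Ulm's theorem, a variant of the construction gives examples in the least possible cardinality.

\begin{theorem}\label{pgp}
For every prime $p$ and every $r\ge1$ there is an $\aleph_1$-separable $p$-group of cardinality $\aleph_1$ with the Corner pathology of period $r$.
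\end{theorem}

The classical examples of \cite{Cr,C3} have cardinality at least $2^{\aleph_0}$. Endomorphism rings of $\aleph_1$-separable $p$-groups were studied under additional set-theoretic hypotheses in \cite{EM83}, as were those of almost free groups in \cite{DG}.

\smallskip

Besides \cite{ES}, the closest earlier results concern the existence of non-free groups. Shelah \cite{S96} proved that if there is a non-free $\kappa$-free group of cardinality $\kappa$, then there is a $\kappa$-separable one. Eklof and Shelah \cite{ES94} proved that if there is a non-free $\kappa$-free Whitehead group of cardinality $\kappa$, then there are $2^\kappa$ strongly $\kappa$-free ones. Both proofs use the $\lambda$-systems of \cite{S85}, and our systems are a version of these. The device of matching an uncountable cofinality with a lower level of the system is taken from \cite{S85,S96}. From \cite{ES} we take the plan of attaching a countable template along ladders, and of reading off endomorphisms on quotients. Conclusion (c) is a variant of the algebraic closedness proved there. The passage to $K\otimes A$ also occurs in \cite{AGS}, which refutes the test problems for the class of all modules over a ring that is not pure semisimple.

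Our task is to carry out such a construction inside direct sums of a group about which nothing is known except that it is not $\Sigma$-cyclic. We argue by induction on $\kappa$, lifting examples from quotients of $X$. The errors made in lifting are recorded in the nodes of a forest, and a second homomorphism, into a $\Sigma$-cyclic group, makes the resulting map injective. This embedding replaces the transversal arguments usually needed to prove that small subgroups are free. When the induction ends in a torsion group, the template is not rigid, and we use club guessing to make its chain of submodules visible to endomorphisms.

\smallskip

We use freely the following classical facts \cite{F}. Subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic, and so are bounded groups. Homomorphisms from $\Sigma$-cyclic groups lift through epimorphisms with pure kernel. Hence the union of a continuous chain of pure subgroups, starting at $0$ and with $\Sigma$-cyclic factors, is $\Sigma$-cyclic. We also need two theorems of Shelah.

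\emph{Singular compactness} (\cite{S75}; see also \cite{E}). A group of singular cardinality is $\Sigma$-cyclic if all its subgroups of smaller cardinality are.

\emph{Club guessing} (\cite[Ch.~III, \S2]{S94}). If $\lambda\ge\aleph_2$ is regular, there are strictly increasing cofinal maps $\nu_\delta:\omega\to\delta$, for $\delta<\lambda$ of cofinality $\omega$, such that every club (closed unbounded subset) of $\lambda$ contains $\ran(\nu_\delta)$ for some $\delta$.

\section{The countable templates}

Fix a countable ring $A\ne0$ with free additive group. Modules are left $A$-modules, and unmarked tensor products are over $\Z$. The words ``pure'' and ``$\Sigma$-cyclic'' refer to underlying groups. A module is \emph{elementary} if it is isomorphic to $A\otimes C$ for a finitely generated group $C$.

Consider the following data:
\begin{itemize}
\item a countable module $G$, the union of a chain $F_0\subseteq F_1\subseteq\cdots$ of $\Sigma$-cyclic submodules;
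\item a field $K$ and an additive functor $\Phi$ from groups to $K$-vector spaces, which vanishes on $\Sigma$-cyclic groups, such that $\Phi(G)$ is a non-zero free $K\otimes A$-module.
\end{itemize}
Call $\varphi\in\End(G)$ \emph{scalar} if $\Phi(\varphi)$ is multiplication by an element of $K\otimes A$; this element is then unique. For $J\subseteq\omega$, call $\varphi$ \emph{$J$-local} if for each $y\in F_0$ and all sufficiently large $n\in J$ there is $h\in\End(F_n)$ with $h(y)=\varphi(y)$.

The data form a \emph{template} if every $\omega$-local endomorphism is scalar. The template is \emph{rigid} if every endomorphism is scalar, and \emph{elementary} if every $F_n$ is elementary.

\begin{proposition}\label{tem}
If $X$ is countable and not $\Sigma$-cyclic, there is an elementary template whose module $G$ embeds in $A^{(\omega)}\otimes X$. If $X$ is torsion-free, the template can be taken rigid.
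\end{proposition}

Write $\bar X$ for $X$ modulo its torsion subgroup. There are two cases. The first uses Corner's transcendence argument \cite{C1}; for the chain of submodules compare \cite{GG}.

\begin{lemma}\label{rigid}
If $X$ is countable and $\bar X$ is not free, there is a rigid elementary template with $G\subseteq A^{(\omega)}\otimes X$.
\end{lemma}

\begin{proof}
By Pontryagin's criterion $\bar X$ has a non-free subgroup of finite rank $d$, which we place between $\Z^d$ and $\Q^d$. Its quotient by $\Z^d$ is an infinite subgroup of $(\Q/\Z)^d$. It therefore contains a copy of $\bigcup_kN_k^{-1}\Z/\Z$, where either $N_k=p^k$ for a prime $p$, or $N_k=p_1\cdots p_k$ for distinct primes $p_i$. Let $w_k/N_k$, with $w_k\in\Z^d$, represent the image of $1/N_k$. Shrinking $X$, we may assume that $\bar X=\bigcup_k(\Z^d+\Z w_k/N_k)$.

Let $R=\varprojlim\Z/N_k\Z$, so that $R/N_kR=\Z/N_k\Z$ and $\bigcap_kN_kR=0$. The $w_k$ converge to a vector $w\in R^d$ whose coordinates generate the unit ideal. Let $K$ be the field of $p$-adic numbers in the first case, and a non-principal ultraproduct of the fields $\Z/p_i\Z$ in the second. Then $K$ has characteristic $0$, and the natural map $R\to K$ has uncountable image. Let $K_0\subseteq K$ be the subfield generated by the images of the coordinates of $w$. Choose $\alpha_a,\beta_a\in R$, for $a\in A$, whose images in $K$ are algebraically independent over $K_0$.

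\emph{The module.} Let $V$ be the free module with basis $e$, $e_a$ ($a\in A$). Let $U$ be the $R\otimes A$-submodule of $R\otimes V$ with basis
\[
u_a=e_a-(\alpha_a+\beta_aa)e\qquad(a\in A).
\]
Put $L=V\otimes\Z^d$. Then $W=U\otimes_R Rw$ is a direct summand of the free $R$-module $R\otimes L$. Obtain $u_{a,k}\in V$ from $u_a$ by replacing $\alpha_a,\beta_a$ with integers congruent to them modulo $N_k$, and put
\[
L_k=L\cap\bigl(W+N_k(R\otimes L)\bigr)=N_kL+\sum_aAu_{a,k}\otimes w_k .
\]
The modules $N_k^{-1}L_k$ increase with $k$. Let $\bar G\subseteq V\otimes\bar X$ be their union, and let $G$ be its preimage in $V\otimes X$. Then $\bar G$ is indeed $G$ modulo torsion.

Write $X$ as the union of a chain of finitely generated groups $X_k$ with images $\Z^d+\Z w_k/N_k$ in $\bar X$, and let $X'_k$ be the preimage of $\Z^d$ in $X_k$. Write $A$ as the union of a chain of finite sets $I_k$, and let $V_k$ be spanned by $e$ and the $e_a$ with $a\in I_k$. For each $k$, the elements $e$ and $u_{a,k}$ ($a\in A$) form a basis of $V$. Hence $\bar G\cap(Ae\otimes\Q^d)=Ae\otimes\Z^d$, and
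\[
F_k:=G\cap(V_k\otimes X_k)=(Ae\otimes X_k')\oplus\bigoplus_{a\in I_k}(Au_{a,k}\otimes X_k).
\]
These elementary modules form a chain with union $G$.

\emph{The functor.} For a group $H$, let $\Phi(H)$ be the $K$-span of the image of $\bigcap_kN_k(R\otimes\bar H)$ in $K\otimes \bar H$. This functor is additive and vanishes on $\Sigma$-cyclic groups. We claim that $\Phi(G)$ is the span $KW=KU\otimes w$ of $W$, which is non-zero and free over $K\otimes A$.

Since $W\subseteq L_k+N_k(R\otimes L)$ and $L_k\subseteq N_k\bar G$, we have $KW\subseteq\Phi(G)$. Conversely, any element of $\bigcap_kN_k(R\otimes\bar G)$ becomes, after multiplication by a positive integer, the image of some $\xi\in R\otimes L$. Choose $x_k\in L$ congruent to $\xi$ modulo $N_k$. Then $x_k\in N_k\bar G$, so $(N_j/N_k)x_k\in L_j$ for some $j\ge k$. If $\varepsilon:R\otimes L\to R$ is $R$-linear and vanishes on $W$, then $(N_j/N_k)\varepsilon(x_k)\in N_jR$. Computing in $\Z/N_j\Z$, we get $\varepsilon(x_k)\in N_kR$. As $k$ is arbitrary, $\varepsilon(\xi)=0$. Thus $\xi\in W$, which proves the claim.

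\emph{Rigidity.} An endomorphism $\varphi$ of $G$ induces a $\Q$-linear map on $V\otimes\Q^d$, whose $K$-linear extension $\theta$ preserves $KU\otimes w$. Choose a linear form $\varepsilon$ on $K^d$, defined over $K_0$, with $\varepsilon(w)=1$, and put $\psi(v)=(1\otimes\varepsilon)\theta(v\otimes w)$. Then $\psi$ is a $K$-linear endomorphism of $K\otimes V$ which preserves $K_0\otimes V$ and $KU$, and $\theta(u\otimes w)=\psi(u)\otimes w$ for $u\in KU$.

Identify $(K\otimes V)/KU$ with $K\otimes A$ by $e\mapsto1$, $e_a\mapsto\alpha_a+\beta_aa$. By algebraic independence, $K_0\otimes V$ maps injectively onto the set $Y$ of finite sums
\[
b+\sum_a(\alpha_ab_a+\beta_ab_aa)\qquad(b,b_a\in K_0\otimes A).
\]
The map $\bar\psi$ induced on $K\otimes A$ preserves $Y$. Write $\bar\psi(a)=c_a+c_a'$, where $c_a\in K_0\otimes A$ and $c'_a$ is homogeneous of degree one in the $\alpha$'s and $\beta$'s. We have
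\[
\alpha_a\bar\psi(1)+\beta_a\bar\psi(a)=\bar\psi(\alpha_a+\beta_aa)\in Y .
\]
The terms of degree two give $\alpha_ac_1'+\beta_ac_a'=0$. So no $\alpha$ occurs in $c'_1$, and since $c'_1\in Y$, this forces $c_1'=0$. Hence $c_a'=0$. The terms of degree one now give $c_a=c_1a$. Thus $\bar\psi$ is left multiplication by $c_1$, and $\psi-c_1$ maps $K_0\otimes V$ into $KU\cap(K_0\otimes V)=0$. So $\varphi$ is scalar.
\end{proof}

\begin{lemma}\label{prufer}
If the $p$-component of $X$ has a non-zero element of infinite height, there is an elementary template whose module embeds in $A^{(\omega)}\otimes X$.
\end{lemma}

\begin{proof}
Let $H$ be the Pr\"ufer group with generators $y,z_1,z_2,\dots$ and relations $py=0$, $p^nz_n=y$. There is a homomorphism $H\to X$ which does not kill $y$, and $H/\langle y\rangle\cong\bigoplus_n\Z/p^n\Z$ embeds in $X^{(\omega)}$. So $H$ embeds in $X^{(\omega)}$, and $G=A^2\otimes H$ embeds in $A^{(\omega)}\otimes X$. Take $K=\Z/p\Z$ and $\Phi(Y)=p^\omega Y/p(p^{\omega}Y)$, where $p^\omega Y=\bigcap_np^nY$. Then $\Phi(G)=A^2\otimes y\cong(A/pA)^2$.

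Let $V_0,V_1,\dots$ list the submodules $A(0,1)$ and $A(1,a)$ ($a\in A$) of $A^2$, each infinitely often. With $H_n=\langle y,z_1,\dots,z_n\rangle$, put
\[
F_n=A^2\otimes H_n+V_n\otimes H_{n+1}\cong A\otimes(H_n\oplus H_{n+1}).
\]
Then $F_0\supseteq A^2\otimes y$ and $p^{n+1}F_n=V_n\otimes y$. Hence an $\omega$-local endomorphism preserves every $V_n\otimes y$. On $(A/pA)^2$ it therefore has the form $\varphi_1\oplus\varphi_2$, where $\varphi_2(ba)=\varphi_1(b)a$ for all $a,b$. Both $\varphi_1$ and $\varphi_2$ are then left multiplication by $\varphi_1(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tem}]
If $\bar X$ is not free, use Lemma \ref{rigid}. Otherwise the torsion subgroup of $X$ is not $\Sigma$-cyclic, and by Pr\"ufer's theorem Lemma \ref{prufer} applies for some $p$.
\end{proof}

One more template is needed, only for Theorem \ref{pgp}. It exploits the wildness of subgroups of bounded $p$-groups (cf.\ \cite{RS}).

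\begin{lemma}\label{birk}
If $A$ is a finitely generated ring and $p$ is a prime, there is a template such that $G$ is a $p$-group and every endomorphism which is $J$-local for some infinite $J$ is scalar.
\end{lemma}

\begin{proof}
Let $\varepsilon_0,\dots,\varepsilon_{d-1}:A^2\to A$ be the maps taking $(b,c)$ to $b$, to $c$, to $c-b$, and to $c-ba$ for $a$ in a finite generating set of $A$. An additive endomorphism of $(A/pA)^2$ which preserves the kernels of all the $\varepsilon_j$ modulo $p$ is left multiplication by an element of $A/pA$.

Let $U=(A/p^dA)^2$. For $n\in\omega$, write $s=3dn$, and embed $U$ in
\[
W_n=(A/p^{s+3d}A)^2\oplus\bigoplus_{j<d}A/p^{s+2j+1}A
\quad\text{by}\quad
v\mapsto\bigl(p^{s+2d}v,\ (p^{s+j}\varepsilon_j(v))_{j<d}\bigr).
\]
Let $G$ be the sum of the $W_n$ amalgamated over $U$, and let $F_n=W_0+\dots+W_n$, a bounded group. Since $U\subseteq p^{s}W_n$ and $G/U=\bigoplus_n W_n/U$ is $\Sigma$-cyclic, $p^\omega G=U$. With $K$ and $\Phi$ as in Lemma \ref{prufer}, $\Phi(G)=(A/pA)^2$.

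The group $W_n$ is a retract of $F_n$. Indeed, if $k<n$, then $p^sW_k=0$, while $W_n[p^s]$ contains $U$ and is free, hence injective, over $\Z/p^s\Z$. So the inclusion $U\to W_n$ extends to $W_k$.

Let $\varphi$ be $J$-local with $J$ infinite, and let $v\in U$ satisfy $\varepsilon_j(v)\equiv0\pmod p$. By the retraction, $\varphi(v)=h(v)$ for some $n$ and some $h\in\End(W_n)$. Consider the coordinate of $h(v)$ in $A/p^{s+2j+1}A$. The first coordinate of $v$, and its coordinates with index $i\ge j$, are divisible by $p^{s+j+1}$. For $i<j$, every homomorphism $A/p^{s+2i+1}A\to A/p^{s+2j+1}A$ has values divisible by $p^{2(j-i)}$, so the $i$th coordinate of $v$ contributes a multiple of $p^{s+2j-i}$. Thus $p^{s+j}\varepsilon_j(\varphi (v))$ is divisible by $p^{s+j+1}$, that is, $\varepsilon_j(\varphi (v))\equiv0\pmod p$. Hence $\varphi$ is scalar.
\end{proof}

\section{Iterated ladder systems}

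From now on we view the chain of a template as a direct system of monomorphisms $j_n:F_n\to F_{n+1}$, and identify $F_n$ with its image in $G$ when convenient. In an elementary template we take the $F_n$ from a fixed countable set of representatives of the elementary modules. Only countably many maps $j_n$ can then occur.

A \emph{forest} is a set of \emph{nodes}, each of which either is a root or has a predecessor $t^-$. Repeatedly taking predecessors must lead to a root, and the number of steps is the \emph{depth}. Each node $t$ is labelled by a monomorphism $j_t:F_t\to F_t^+$ of countable $\Sigma$-cyclic modules, with $F_t=F_{t^-}^+$ if $t$ is not a root. A \emph{branch} for a template is a sequence $b$ of nodes such that $b(0)$ is a root, $b(n+1)^-=b(n)$, and $b(n)$ has label $j_n$.

We define \emph{frames} by recursion on their \emph{size}. A frame has a set of nodes and a set $L$ of \emph{leaves}. Each leaf $\eta$ has a template, written $(G_\eta,F_{\eta,n},j_{\eta,n},K_\eta,\Phi_\eta)$, and finitely many branches. The nodes on these branches are \emph{the nodes of $\eta$}.

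A frame of size $\aleph_0$ is a single leaf with a template; it has no nodes or branches. A frame $\Lambda$ of regular uncountable size $\lambda$ consists of:
\begin{itemize}
\item a set $E\subseteq\lambda$ of limit ordinals, with a proper $\lambda$-complete filter on $E$ which contains $C\cap E$ for every club $C$;
\item disjoint frames $\Lambda_\delta$ ($\delta\in E$) of size $<\lambda$, the \emph{constituents}, with sets of leaves $L_\delta$;
\item a forest $T$ of new nodes, the \emph{top nodes}, each having a \emph{level} $\ell(t)$, which is a successor ordinal below $\lambda$; we require that $\ell(t^-)\le\ell(t)$ and that each level have fewer than $\lambda$ nodes;
\item for each $\delta\in E$ and $\eta\in L_\delta$, a branch $b_\eta$ in $T$ for the template of $\eta$, all of whose nodes have level $<\delta$.
\end{itemize}
The nodes of $\Lambda$ are the top nodes and the nodes of the constituents, and $L=\bigcup_\delta L_\delta$. The branches of $\eta\in L_\delta$ are $b_\eta$ and its branches in $\Lambda_\delta$.

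``For almost all $\delta$'' refers to the filter on $E$. A statement holds for \emph{almost all leaves} if, for almost all $\delta$, it holds for almost all leaves of $\Lambda_\delta$; in size $\aleph_0$ it must hold for the only leaf. This defines a proper countably complete filter on $L$.

To a frame we attach the modules
\[
P=\bigoplus_tF_t\oplus\bigoplus_{\eta,n}F_{\eta,n},\qquad B=\bigoplus_{\eta,n}F_{\eta,n},
\]
where $t$ ranges over all nodes. Let $x_t:F_t\to P$ and $z_{\eta,n}:F_{\eta,n}\to P$ be the inclusions. Define $\partial:B\to P$ by
\begin{equation}\label{rel}
\partial|F_{\eta,n}=z_{\eta,n}-z_{\eta,n+1}j_{\eta,n}-\sum_bx_{b(n)},
\end{equation}
where $b$ ranges over the branches of $\eta$. Put $M=M(\Lambda)=P/\partial B$. We use $x_t$ and $z_{\eta,n}$ also for the induced maps into $M$. There is a map $q_\eta:M\to G_\eta$ such that $q_\eta z_{\eta,n}$ is the inclusion of $F_{\eta,n}$, and which kills all other generators. In particular $z_{\eta,n}$ embeds $F_{\eta,n}$ in $M$. Each element of $M$ is killed by all but finitely many $q_\eta$. In size $\aleph_0$ the map $q_\eta$ is an isomorphism. By induction, the cardinality of $M$ is the size of $\Lambda$.

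The following remarks apply to every presentation of the form \eqref{rel}. The restriction of $\partial$ to $\bigoplus_{\eta,\,n\le k}F_{\eta,n}$, followed by projection to the corresponding summand of $P$, is unitriangular. So $\partial$ is a pure monomorphism. Call a set $Z$ of nodes and leaves \emph{closed} if it contains the nodes of each of its leaves. It determines summands $P_Z$ and $B_Z$ with $\partial B_Z\subseteq P_Z$. The map $B/B_Z\to P/P_Z$ is given by \eqref{rel} with the nodes in $Z$ omitted, so it too is a pure monomorphism. Hence $P_Z/\partial B_Z$ is a pure submodule of $M$, and the quotient has the presentation obtained by deleting $Z$.

If $\lambda$ is uncountable and $\alpha<\lambda$, the top nodes of level $<\alpha$ and the constituents $\Lambda_\delta$ with $\delta<\alpha$ form a closed set. Write $P_\alpha$, $B_\alpha$ and $M_\alpha$ for its modules. The $M_\alpha$ have cardinality $<\lambda$ and form a continuous chain with union $M$.

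Define \emph{thin} sets of leaves recursively. In size $\aleph_0$ only the empty set is thin. Otherwise $Z\subseteq L$ is thin if $Z\cap L_\delta$ is thin in $\Lambda_\delta$ for all sufficiently large $\delta\in E$. Subsets and finite unions of thin sets are thin.

Every frame of size $\aleph_0$ is a \emph{system}. A frame of uncountable size is a system if its constituents are systems and:
\begin{enumerate}
\item[(S1)] every $M_\alpha$ is $\Sigma$-cyclic;
\item[(S2)] for $\alpha<\delta\in E$, the set $\{\eta\in L_\delta:\ell(b_\eta(n))\le\alpha\text{ for all }n\}$ is thin in $\Lambda_\delta$.
\end{enumerate}

\begin{lemma}\label{split}
In a system of uncountable size $\lambda$, every $M_{\alpha+1}$ is a direct summand of the group $M$. Hence $M$ is $\lambda$-separable.
\end{lemma}

\begin{proof}
The \emph{support} of a group homomorphism $c:B\to Y$ is the set of leaves $\eta$ such that $c|F_{\eta,n}\neq0$ for infinitely many $n$. We show by induction on the size that if the support of $c$ is thin, then $c=g\partial$ for some $g:P\to Y$. In size $\aleph_0$, let $gz_{\eta,n}$ be the sum, over $k\ge n$, of the composites of $F_{\eta,n}\to F_{\eta,k}$ with $c|F_{\eta,k}$. This is a finite sum.

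In uncountable size, choose $\alpha$ such that the support meets $L_\delta$ in a thin set for every $\delta>\alpha$. By (S1), the pure monomorphism $B_{\alpha+1}\to P_{\alpha+1}$ splits. So we can define $g$ on $P_{\alpha+1}$ with $g\partial=c$ on $B_{\alpha+1}$. Any such $g$ extends to $P$, as follows. Let it vanish on the remaining top nodes. For $\delta>\alpha$ in $E$, we must then solve the same problem in $\Lambda_\delta$ for the homomorphism given on $F_{\eta,n}$ by $c+gx_{b_\eta(n)}$. Its support is thin by (S2), so the inductive hypothesis applies.

Now let $\alpha$ be arbitrary, and apply this extension procedure to $c=0$ and the quotient map $P_{\alpha+1}\to M_{\alpha+1}$. The result induces a projection of $M$ onto $M_{\alpha+1}$.
\end{proof}

\begin{lemma}\label{avoid}
Suppose that a countable set $Z(t)$ of leaves is given for each node $t$ of a frame. Then almost all leaves $\eta$ satisfy $\eta\notin Z(t)$ for every node $t$ of $\eta$.
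\end{lemma}

\begin{proof}
Use induction on the size. There is a club of $\delta$ such that $Z(t)\subseteq\bigcup_{\gamma<\delta}L_\gamma$ for all top nodes $t$ of level $<\delta$. For such $\delta\in E$ and $\eta\in L_\delta$, the condition holds for the nodes on $b_\eta$. The inductive hypothesis for $\Lambda_\delta$ takes care of the other nodes.
\end{proof}

Let $f\in\End(M)$. By Lemma \ref{avoid}, almost all $\eta$ satisfy $q_\eta fx_t=0$ for every node $t$ of $\eta$. For these $\eta$, the maps $q_\eta fz_{\eta,n}$ are compatible by \eqref{rel}, and so define
\[
f_\eta\in\End(G_\eta),\qquad f_\eta|F_{\eta,n}=q_\eta fz_{\eta,n}.
\]
This construction is additive in $f$. If $f$ is multiplication by $a\in A$, then so is $f_\eta$.

\begin{lemma}\label{small}
If $f\in\End(M)$ factors through a $\Sigma$-cyclic group, then $\Phi_\eta(f_\eta)=0$ for almost all $\eta$. In particular, $M$ is not $\Sigma$-cyclic.
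\end{lemma}

\begin{proof}
Write $f=vu$ with $u:M\to D$ and $v:D\to M$, and fix a decomposition of $D$ into cyclic groups. For each node $t$, let $D_t$ be a sum of countably many of these which contains $ux_t(F_t)$. By Lemma \ref{avoid}, almost all $\eta$ satisfy $q_\eta v(D_t)=0$ for every node $t$ of $\eta$. For such $\eta$, let $D'$ be the sum of these $D_t$. The maps $uz_{\eta,n}$ are compatible modulo $D'$, so $f_\eta$ factors through the $\Sigma$-cyclic group $D/D'$. For the last assertion take $f=1$ and recall that $\Phi_\eta(G_\eta)\ne0$.
\end{proof}

Call $E'\subseteq E$ \emph{positive} if it meets every set in the filter. A \emph{subsystem} of a system is obtained by restricting $E$ and its filter to a positive set, keeping the top nodes, and replacing each remaining constituent by a subsystem. A system of size $\aleph_0$ is its own only subsystem. A subsystem is a closed set, so its module is a submodule of $M$. By induction, thin sets restrict to thin sets. Therefore a subsystem is again a system, of the same size.

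\begin{lemma}\label{sub}
Let $\Lambda$ be a system, $\mu$ a regular uncountable cardinal, and $\sigma:L\to\mu$. There is a subsystem, with set of leaves $L'$, such that either
\begin{enumerate}
\item[(i)] $\sigma$ is bounded on $L'$, or
\item[(ii)] there is $\tau:L'\to\mu$ such that $\{\eta:\tau(\eta)\le i\}$ is thin for every $i<\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on the size $\lambda$. If $\lambda=\aleph_0$, then (i) holds. If $\lambda=\mu$, then (ii) holds with $\tau=\delta$ on $L_\delta$. Otherwise apply the inductive hypothesis to the constituents, and pass to a positive set on which the same alternative occurs. If it is (ii), take the union of the functions $\tau$. If it is (i), we have bounds $i_\delta<\mu$. For $\lambda<\mu$ their supremum is below $\mu$. For $\lambda>\mu$ they are constant on a positive set, by $\lambda$-completeness.
\end{proof}

\section{The main construction}

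We single out two kinds of system. A system of size $\aleph_0$ is \emph{full}, and a system of size $\aleph_{k+1}$ ($k\in\omega$) is full if all its constituents are full of size $\aleph_k$.

For a leaf $\eta$ of a system of uncountable size $\lambda$, and a club $C\subseteq\lambda$, put
\[
J(\eta,C)=\{n\ge1:\ \ell(b_\eta(n-1))<\gamma\le\ell(b_\eta(n))\text{ for some }\gamma\in C\}.
\]
The system is \emph{guessing} if:
\begin{enumerate}
\item[(G1)] distinct leaves have distinct top branches, and these branches are disjoint if the leaves belong to the same constituent;
\item[(G2)] for every club $C$, almost all $\eta$ satisfy $J(\eta,C)=\omega\setminus\{0\}$.
\end{enumerate}
A system of size $\aleph_0$ is \emph{good} if its template is rigid. A system of uncountable size is good if it is guessing, or if all its constituents are good. Fullness and goodness pass to subsystems.

Say that a system $\Lambda$ of size $\lambda$ \emph{lives in} $X$ if its templates are elementary and the module $M(\Lambda)$ embeds in $A^{(\lambda)}\otimes X$. The aim of this section is the following.

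\begin{proposition}\label{exist}
Let $X$ and $\kappa$ be as in Theorem \ref{main}. There is a system of size $\kappa$ which lives in $X$ and is good or full. If $X$ is torsion-free, it can be taken good.
\end{proposition}

We first define the auxiliary map which will make our homomorphisms injective. Given a frame of uncountable size, let $N\subseteq M$ be generated by the top nodes, so that $M/N=\bigoplus_{\delta\in E}M(\Lambda_\delta)$. Let $D=\bigoplus_{t\in T}F_t^+$, with inclusions $y_t$. Define $\Delta:M\to D$ to vanish on the nodes of the constituents and to satisfy
\[
\Delta x_t=y_{t^-}-y_tj_t\quad(t\in T),\qquad \Delta z_{\eta,n}=y_{b_\eta(n-1)} .
\]
Here $y_{t^-}=0$ if $t$ is a root, and $y_{b_\eta(-1)}=0$. These formulas respect \eqref{rel}. Moreover:

\begin{quote}
($\dagger$) If $m=\sum_{t\in T}x_t(a_t)$ is a finite sum and $a_t\ne0$ for some $t$ of level $\ge\alpha$, then $\Delta(m)$ has a non-zero coordinate at a node of level $\ge\alpha$.
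\end{quote}

\noindent Indeed, choose such a $t$ of greatest depth. Then $a_s=0$ whenever $s^-=t$, so the coordinate at $t$ is $-j_t(a_t)\neq 0$. In particular, $\Delta$ is injective on $N$.

Next we show how to add a level to a full system $\Theta$ of size $\aleph_k$. Let $E$ be the set of ordinals of cofinality $\omega$ below $\omega_{k+1}$, and fix strictly increasing cofinal maps $\nu_\delta:\omega\to\delta$ for $\delta\in E$. If $k=0$, give $E$ the club filter. If $k\ge1$, choose the $\nu_\delta$ by club guessing, and use the filter generated by the sets $\{\delta:\ran(\nu_\delta)\subseteq C\}$ for clubs $C$. This filter is proper and $\aleph_{k+1}$-complete, and contains each $C\cap E$.

Let $\Theta^+$ be the frame whose constituent at each $\delta\in E$ is a copy of $\Theta$, with leaves written $(\delta,\eta)$. Its top nodes and top branches are given by
\[
b_{(\delta,\eta)}(n)=\bigl(\eta,\ \nu_\delta|(n+1)\bigr),
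\]
this node having label $j_{\eta,n}$ and level $\nu_\delta(n)+1$. Such products of ladder systems are familiar from constructions of $\aleph_n$-free groups (cf.\ \cite{S07}).

\begin{lemma}\label{plus}
The frame $\Theta^+$ is a full system of size $\aleph_{k+1}$ satisfying \textup{(G1)}. It is guessing if $k\ge1$. If $\Theta$ lives in $X$, then so does $\Theta^+$.
\end{lemma}

\begin{proof}
Condition (G1) is clear, and the sets in (S2) are empty. For (G2) we may assume that $C$ consists of limit ordinals. If $\ran(\nu_\delta)\subseteq C$, then $\gamma=\nu_\delta(n)$ shows that $n\in J((\delta,\eta),C)$ for each $n\ge1$. The quotient map modulo $N$, together with $\Delta$, embeds $M(\Theta^+)$ in $M(\Theta)^{(E)}\oplus D$. Each summand $F_t^+$ of $D$ embeds in $M(\Theta)$, so $M(\Theta^+)$ embeds in $M(\Theta)^{(\aleph_{k+1})}$. This gives the last assertion.

It remains to prove (S1). For $I\subseteq E$ and any system $\Xi$, let $M(I,\Xi)$ be the module presented as in \eqref{rel} by copies of $\Xi$ indexed by $I$, where the leaf $(\delta,\eta)$ receives the additional branch $n\mapsto(\eta,\nu_\delta|(n+1))$. Call the nodes on these branches \emph{outer}. The group $M(\Theta^+)_\alpha$ is the direct sum of $M(E\cap\alpha,\Theta)$ and some groups $F_t$. So it suffices to prove, by induction on $m$, that
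\begin{quote}
$M(I,\Xi)$ is $\Sigma$-cyclic if $\Xi$ is full of size $\aleph_m$ and $|I|\le\aleph_m$.
\end{quote}

For $m=0$, enumerate $I$ in type at most $\omega$ and add the leaves one at a time, each with its branch. A new branch $b$ has only finitely many old nodes, say the $b(n)$ with $n<n_0$. Its relations merely express $z_n$ for $n<n_0$, and $x_{b(n)}$ for $n\ge n_0$, in terms of old generators and the $z_n$ with $n\ge n_0$. Thus each step adds a $\Sigma$-cyclic direct summand $\bigoplus_{n\ge n_0}F_n$.

For $m>0$, write $I$ as the union of a continuous chain of sets $I_\alpha$ ($\alpha<\omega_m$) of cardinality $<\aleph_m$. For $\alpha,\beta<\omega_m$, let $Z(\alpha,\beta)$ consist of the copies, indexed by $I_\alpha$, of the closed set defining $M(\Xi)_\beta$, together with the outer nodes of their leaves. The closed sets $Z(\alpha,\alpha)$ form a continuous chain which starts with the empty set and exhausts the presentation.

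The factor from $Z(\alpha,\alpha)$ to $Z(\alpha,\alpha+1)$ is $M(I_\alpha,\Xi_\alpha)$ if $\Xi$ has a constituent at $\alpha$. (The outer nodes of the new leaves are new, since an outer node records its leaf of $\Xi$.) Otherwise this factor is a direct sum of groups $F_t$. To go on to $Z(\alpha+1,\alpha+1)$, first add the missing outer nodes, with factor a direct sum of groups $F_t$. The remaining factor is a direct sum of copies of $M(\Xi)_{\alpha+1}$. All these factors are $\Sigma$-cyclic, by induction and by (S1) for $\Xi$. Since closed sets generate pure subgroups, $M(I,\Xi)$ is $\Sigma$-cyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We use induction on $\kappa$, and may assume that $|X|=\kappa$. For $\kappa=\aleph_0$ apply Proposition \ref{tem}. Let $\kappa$ be uncountable; it is regular by singular compactness. Write $X$ as the union of a continuous chain of pure subgroups $X_\alpha$ ($\alpha<\kappa$) with $|X_\alpha|\le|\alpha|+\aleph_0$. Put $X^*_\alpha=A^{(\alpha)}\otimes X_\alpha\subseteq A^{(\kappa)}\otimes X$.

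\emph{Step 1: the set $E$.} Call $\alpha$ \emph{bad} if $X/X_\alpha$ has a subgroup of cardinality $<\kappa$ which is not $\Sigma$-cyclic. The bad ordinals form a stationary set, for otherwise $X$ would be $\Sigma$-cyclic.

If $\delta$ is infinite and bad, the subgroup can be taken of cardinality at most $|\delta|$. Indeed, some $X_\beta/X_\delta$ is not $\Sigma$-cyclic. Since $X_\beta$ is $\Sigma$-cyclic, $X_\beta=Y\oplus Y'$ with $X_\delta\subseteq Y$ and $|Y|\le|\delta|$, and then $Y/X_\delta$ is not $\Sigma$-cyclic.

We distinguish two cases. In \emph{Case 1}, the bad ordinals of cofinality $\omega$ form a stationary set, which we call $E$. In \emph{Case 2}, some club $C$ contains no bad ordinal of cofinality $\omega$, and we let $E$ be the set of bad limit points of $C$. These all have uncountable cofinality. In either case, discard an initial segment of $E$ so that its members exceed every $\aleph_k<\kappa$ with $k\in\omega$.

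\emph{Step 2: the constituents.} By induction, for each $\delta\in E$ there is a good or full system $\Lambda_\delta$, of size at most $|\delta|$, which lives in $X/X_\delta$. If it is not good, and has size $\aleph_k$ with $\aleph_{k+1}<\kappa$, replace it by $\Lambda_\delta^+$. By Lemma \ref{plus}, after at most two such replacements either $\Lambda_\delta$ is good, or it is full and $\kappa$ is the successor of its size. Its size is still at most $|\delta|$. Shrink $E$ to a stationary set on which the same alternative holds. If $X$ is torsion-free, then so is $X/X_\delta$, and we take all the $\Lambda_\delta$ good.

Fix embeddings $\iota_\delta:M(\Lambda_\delta)\to A^{(\delta)}\otimes(X/X_\delta)$. We shall use only nodes which lie on branches, or which did so before passing to a subsystem, so all labels are elementary. Thus $P(\Lambda_\delta)$ is a direct sum of elementary modules. Since $X_\delta$ is pure, $\iota_\delta$ lifts to a module homomorphism
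\[
g_\delta:P(\Lambda_\delta)\to A^{(\delta)}\otimes X .
\]
For $\eta\in L_\delta$ put $c_{\eta,n}=g_\delta\partial|F_{\eta,n}$, with $\partial$ computed in $\Lambda_\delta$. This map has values in $X_\delta^*$. As $F_{\eta,n}$ is finitely generated, its values lie in $X_\gamma^*$ for some $\gamma<\delta$.

\emph{Step 3: the levels.} We choose successor ordinals $\ell_{\eta,0}\le\ell_{\eta,1}\le\cdots$ below $\delta$, for $\eta\in L_\delta$, such that
\begin{equation}\label{lev}
\begin{gathered}
\ran(c_{\eta,n})\subseteq X^*_{\ell_{\eta,n}},\\
\{\eta\in L_\delta:\ell_{\eta,n}\le\alpha\text{ for all }n\}\text{ is thin for each }\alpha<\delta .
\end{gathered}
\end{equation}
In Case 1, take them large enough and cofinal in $\delta$.

In Case 2, we first replace $\Lambda_\delta$ by a subsystem. Let $\mu=\cf(\delta)$, and let $(\gamma_i)_{i<\mu}$ be increasing and cofinal in $\delta$. Since $\mu$ is uncountable, there is $\sigma(\eta)<\mu$ such that $X^*_{\gamma_{\sigma(\eta)}}$ contains the ranges of all the $c_{\eta,n}$.

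Suppose that $\sigma$ is bounded on a subsystem $\Lambda'$. As $C\cap\delta$ is a club in $\delta$, there is $\gamma\in C\cap\delta$ of cofinality $\omega$ such that $X_\gamma^*$ contains these ranges for all leaves of $\Lambda'$. Then $g_\delta$ induces a homomorphism
\[
M(\Lambda')\to A^{(\delta)}\otimes(X/X_\gamma),
\]
which is injective because it lifts the restriction of $\iota_\delta$. Since $\gamma$ is not bad and $|M(\Lambda')|<\kappa$, the group $M(\Lambda')$ is $\Sigma$-cyclic. This contradicts Lemma \ref{small}.

By Lemma \ref{sub}, we may therefore replace $\Lambda_\delta$ by a subsystem with a function $\tau$ as in (ii), and restrict $\iota_\delta$ and $g_\delta$ to it. Now $\ell_{\eta,n}=\gamma_{\max(\sigma(\eta),\tau(\eta))}+1$ satisfies \eqref{lev}.

\emph{Step 4: the frame.} Intersect $E$ with a club so that $\ran(g_\gamma)\subseteq A^{(\kappa)}\otimes X_\delta$ whenever $\gamma<\delta$ are in $E$. Give $E$ the club filter. The top nodes are the finite sequences
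\[
b_\eta(n)=\bigl\langle(j_{\eta,k},\,c_{\eta,k},\,\ell_{\eta,k}):k\le n\bigr\rangle\qquad(\delta\in E,\ \eta\in L_\delta,\ n\in\omega),
\]
ordered by extension, where $c_{\eta,k}$ is regarded as a map into $A^{(\kappa)}\otimes X$. The node $b_\eta(n)$ has label $j_{\eta,n}$ and level $\ell_{\eta,n}$. There are countably many labels, and fewer than $\kappa$ homomorphisms from a finitely generated module to $X^*_\alpha$. So each level has fewer than $\kappa$ nodes. We have defined a frame $\Lambda$ of size $\kappa$, and it satisfies (S2) by \eqref{lev}.

\emph{Step 5: the embedding.} Define $g:M(\Lambda)\to A^{(\kappa)}\otimes X$ to be $g_\delta$ on the generators from $\Lambda_\delta$, and by $gx_{b_\eta(n)}=c_{\eta,n}$ on the top nodes. This respects \eqref{rel}, by the definition of $c_{\eta,n}$. We claim that $(g,\Delta)$ is injective.

Suppose that $g(m)=0$ and $\Delta(m)=0$. If $m\in N$, then $m=0$ by ($\dagger$). Otherwise write $m=m'+\sum_\gamma m_\gamma$, a finite sum, where $m'\in N$ and each $m_\gamma$ comes from $P(\Lambda_\gamma)$ and has non-zero image $\bar m_\gamma$ in $M(\Lambda_\gamma)$. Let $\delta$ be the largest index which occurs. Every $\Delta(m_\gamma)$ is supported on levels $<\delta$. By ($\dagger$), $m'$ involves only nodes of level $<\delta$. Hence $g(m')$, and $g(m_\gamma)$ for $\gamma<\delta$, lie in $A^{(\kappa)}\otimes X_\delta$. Modulo this subgroup, $g(m)$ equals $\iota_\delta(\bar m_\delta)\ne0$. This contradiction proves the claim.

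The module $D$ is a sum of at most $\kappa$ modules $F_{\eta,n+1}$, each embedded in $A^{(\kappa)}\otimes X$ by $g_\delta z_{\eta,n+1}$. Therefore $M(\Lambda)$ embeds in $A^{(\kappa)}\otimes X$. Any subgroup of the latter of cardinality $<\kappa$ lies in some $A^{(\kappa)}\otimes X_\alpha$, and so is $\Sigma$-cyclic. This gives (S1). Thus $\Lambda$ is a system living in $X$. By Step 2 it is good or full, and it is good if $X$ is torsion-free.
\end{proof}

\section{The endomorphism ring of $M$}

Throughout this section $M=M(\Lambda)$ for a system $\Lambda$.

\begin{lemma}\label{mult}
If $f,f'\in\End(M)$, then $\Phi_\eta((f'f)_\eta)=\Phi_\eta(f'_\eta)\Phi_\eta(f_\eta)$ for almost all $\eta$.
\end{lemma}

\begin{proof}
Use induction on the size $\lambda$; the case $\lambda=\aleph_0$ is trivial. For $\delta\in E$ no top node has level $\delta$, and the presentation of the quotient gives
\[
M/M_\delta=M(\Lambda_\delta)\oplus M/M_{\delta+1}.
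\]
There is a club of $\delta$ for which $M_\delta$ is invariant under $f$ and $f'$. For such $\delta\in E$, let $f^\delta\in\End(M(\Lambda_\delta))$ be the upper left entry of the matrix of $f$ on this direct sum. For $\eta\in L_\delta$, the top nodes of $\eta$ lie in $M_\delta$, and $q_\eta$ factors through the projection onto $M(\Lambda_\delta)$. Hence
\begin{equation}\label{corner}
f_\eta=(f^\delta)_\eta
\end{equation}
whenever the right side is defined. The same holds for $f'$ and $f'f$.

The difference $(f'f)^\delta-(f')^\delta f^\delta$ factors through the image of a homomorphism $M(\Lambda_\delta)\to M/M_{\delta+1}$. This image has cardinality $<\lambda$ and embeds in $M$ by Lemma \ref{split}, so it is $\Sigma$-cyclic by (S1). Now apply Lemma \ref{small} and the inductive hypothesis to $\Lambda_\delta$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $\Lambda$ has uncountable size and satisfies \textup{(G1)}. Let $f\in\End(M)$, and let $C$ be a club such that $f(M_\gamma)\subseteq M_\gamma$ for $\gamma\in C$. Then $f_\eta$ is $J(\eta,C)$-local for almost all $\eta$.
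\end{lemma}

\begin{proof}
For a top node $t$, define $p_t:M\to F_t$ as follows. Let $p_tx_t=1$. If $t=b_\zeta(n)$ and $k\le n$, let $p_tz_{\zeta,k}$ be the map $F_{\zeta,k}\to F_{\zeta,n}=F_t$. Let $p_t$ kill all other generators. This respects \eqref{rel}, and $p_t(M_\gamma)=0$ if $\gamma\le\ell(t)$. For each $m\in M$, only countably many $p_t(m)$ are non-zero. Since distinct branches have finite intersection, (G1) gives
\begin{equation}\label{coord}
p_{b_\eta(n)}(m)=q_\eta(m)\quad\text{for all sufficiently large }n,
\end{equation}
as one checks on generators.

Fix $\delta\in E$. For a node $s$ of $\Lambda_\delta$, let $Z(s)$ be the set of $\eta\in L_\delta$ such that $p_tfx_s\ne0$ for some $t$ on $b_\eta$. It is countable, because these branches are disjoint. By Lemma \ref{avoid}, almost all $\eta\in L_\delta$ satisfy $p_tfx_s=0$ for every $t$ on $b_\eta$ and every node $s$ of $\eta$ in $\Lambda_\delta$.

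Take such an $\eta$ for which $f_\eta$ is defined. Let $n\in J(\eta,C)$, with witness $\gamma\in C$, and put $t=b_\eta(n)$. For $k<n$ the range of $x_{b_\eta(k)}$ lies in $M_\gamma$, which $p_tf$ kills. By \eqref{rel}, the endomorphism $h=p_tfz_{\eta,n}$ of $F_{\eta,n}$ therefore restricts to $p_tfz_{\eta,0}$ on $F_{\eta,0}$. Given $y\in F_{\eta,0}$, apply \eqref{coord} to $m=fz_{\eta,0}(y)$. It shows that $h(y)=f_\eta(y)$ if $n\in J(\eta,C)$ is large enough.
\end{proof}

\begin{proposition}\label{endo}
Suppose that $\Lambda$ is good, or that $\Lambda=\Theta^+$, where $\Theta$ is the system of size $\aleph_0$ with the template of Lemma \ref{birk}. Then $M$ satisfies conclusion \textup{(c)} of Theorem \ref{main}.
\end{proposition}

\begin{proof}
We first show that, for each $f\in\End(M)$, almost all $f_\eta$ are scalar. For good systems use induction on the size. In size $\aleph_0$ this is rigidity. In a guessing system, almost all $f_\eta$ are $\omega$-local by Lemma \ref{local} and (G2), and hence scalar. If all constituents are good, use \eqref{corner} and the inductive hypothesis.

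For $\Theta^+$, take $C$ as in Lemma \ref{local}. If $\delta$ is a limit point of $C$ and $\eta\in L_\delta$, then $J(\eta,C)$ is infinite, because the levels on $b_\eta$ are cofinal in $\delta$. So Lemmas \ref{local} and \ref{birk} apply.

Now let $S$ be as in (c). By countable completeness there is a leaf $\eta$ such that $f_\eta$ is defined and scalar for every $f\in S$, and the equality of Lemma \ref{mult} holds for all $f,f'\in S$. Send $f$ to the unique element of $K_\eta\otimes A$ which acts as $\Phi_\eta(f_\eta)$. This is the required homomorphism.
\end{proof}

For $r\ge1$, let $A_r$ be the ring with generators $\rho_i,\sigma_i$ ($0\le i\le r$) and relations
\[
\rho_i\sigma_i=1,\qquad\rho_j\sigma_i=0\quad(i\ne j),\qquad\sum_{i=0}^r\sigma_i\rho_i=1 .
\]
Its additive group is non-zero and free \cite{C2}. For any field $K$, the ring $K\otimes A_r$ is the Leavitt algebra $L_K(1,r+1)$. Its free modules of positive ranks $m$ and $k$ are isomorphic if and only if $m\equiv k\pmod r$ (\cite{L}; see also \cite[\S1.1]{AAS}).

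\begin{lemma}\label{path}
An $A_r$-module $M$ which satisfies \textup{(c)} has the Corner pathology of period $r$.
\end{lemma}

\begin{proof}
The $\rho_i$ and $\sigma_i$ give mutually inverse group isomorphisms between $M$ and $M^{r+1}$. Conversely, an isomorphism $M^m\cong M^k$ and its inverse are rectangular matrices over $\End(M)$. Apply (c) to the subring generated by their entries and the multiplications by elements of $A_r$. We obtain mutually inverse matrices of the same shapes over some $K\otimes A_r$, so $m\equiv k\pmod r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the system of size $\kappa$ given by Proposition \ref{exist}. It is good if $X$ is torsion-free or $\kappa>\aleph_\omega$. If it is not good, it is full, and Lemma \ref{plus}, applied once or twice, gives a good system of size $\max(\kappa^+,\aleph_2)$ living in $X$. Let $M$ be the module of the good system, and $\lambda$ its size. As a group $A^{(\lambda)}\otimes X\cong X^{(\lambda)}$, which gives (a). Lemma \ref{split} gives (b), and Proposition \ref{endo} gives (c). For the last assertion take $A=A_r$ and use Lemma \ref{path}.
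\end{proof}

\begin{proof}[Proof of Theorem \ref{dich} and Corollaries \ref{sep} and \ref{wh}]
A $\Sigma$-cyclic group is determined by the multiplicities of $\Z$ and of the groups $\Z/p^n\Z$ in it. These cardinals are additive on direct sums, so both test problems have affirmative answers for $\Sigma$-cyclic groups. If $\mathcal C$ contains a group $X$ which is not $\Sigma$-cyclic, it contains the groups $M$ of Theorem \ref{main}. For $r=2$, the groups $M$ and $M^2$ refute (I) and (II). This proves Theorem \ref{dich}.

Torsion-free $\kappa$-separable groups are $\kappa$-free, which gives one direction of Corollary \ref{sep}. If $X$ is $\kappa$-free of cardinality $\kappa$ and not free, then $M$ and $M^2$ are torsion-free and $\kappa$-separable of cardinality $\kappa$, which gives the other. Whitehead groups are torsion-free, and are closed under subgroups and direct sums. So if $X$ is a non-free Whitehead group, then $M$ and $M^2$ are Whitehead groups of cardinality at most $|X|$. This gives Corollary \ref{wh}.
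\end{proof}

\begin{proof}[Proof of Theorem \ref{pgp}]
The ring $A=A_r$ is finitely generated. Let $\Theta$ be the system of size $\aleph_0$ with the template of Lemma \ref{birk}. Then $M(\Theta^+)$ is a $p$-group of cardinality $\aleph_1$. It is $\aleph_1$-separable by Lemmas \ref{plus} and \ref{split}, and has the Corner pathology by Proposition \ref{endo} and Lemma \ref{path}.
\end{proof}

We leave open whether the bound $\max(\kappa^+,\aleph_2)$ in Theorem \ref{main} can be lowered to $\max(\kappa,\aleph_1)$ in ZFC. The first case to consider is the Pr\"ufer group $H$ of Lemma \ref{prufer}, for which our proof needs club guessing.

\end{document}
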